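\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Trace scaling actions and flows]{Trace scaling actions and flows on the stabilized Razak-Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nawata classified trace scaling automorphisms of $\W\otimes\K$ by their scaling factors. We determine the locally compact groups to which this theorem extends. Strongly outer actions of countable torsion-free abelian groups and of poly-$\Z$ groups on $\W\otimes\K$ are classified up to cocycle conjugacy by their scaling factors. In contrast, there are continuum many trace scaling flows with the same scaling factors and pairwise non-isomorphic crossed products. These flows do not have the Rohlin property, which answers a question of Szab\'o in the negative.
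\end{abstract}
\maketitle

\section{Introduction}

The Razak-Jacelon algebra $\W$ \cite{J,Raz} is simple, separable, nuclear and $KK$-contractible, and its stabilization $T:=\W\otimes\K$ has a unique trace $\tau$ up to scalar multiples. Thus each automorphism $\alpha$ of $T$ has a scaling factor $\lambda(\alpha)>0$, defined by $\tau\circ\alpha=\lambda(\alpha)\tau$. Nawata \cite[Theorem 7.3]{Na1} proved that automorphisms with $\lambda(\alpha)\neq1$ are classified up to outer conjugacy by $\lambda(\alpha)$. This parallels Connes' theorem \cite{Co} for the AFD factor of type II$_\infty$.

Call an action $\alpha$ of a locally compact group on $T$ \textit{trace scaling} if $\lambda(\alpha_g)\neq1$ for every $g\neq1$. In this paper we decide for which groups such actions are determined by their scaling factors. For the AFD factor of type II$_\infty$ the corresponding statement holds for countable groups by Ocneanu's theorem \cite{Oc}. It also holds for $\R$, by the uniqueness of the AFD factor of type III$_1$ \cite{Ha}.

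The closest earlier results are the following. Szab\'o extended Nawata's theorem to single automorphisms of classifiable $KK$-contractible algebras with finitely many rays of extremal traces \cite[Theorem D]{Sz2}. He also proved that flows on $T$ with the Rohlin property are classified by their scaling factors \cite[Theorem C]{Sz1}, and he asked in the introduction of \cite{Sz1} whether trace scaling flows always have this property. On $\W$ itself, where the trace is preserved, Nawata classified strongly outer $\W$-absorbing actions of amenable groups \cite{Na3}, strongly outer actions of groups in the class $\mathfrak C$ below \cite{Na4}, and aperiodic automorphisms \cite{Na5}. Gardella's recent classification of strongly outer actions \cite{Ga} concerns unital algebras.

Following \cite{Sz3}, let $\mathfrak C$ be the smallest class of groups that contains the trivial group and is closed under isomorphisms, countable increasing unions, and passing from $N$ to an extension $1\to N\to\Gamma\to\Z\to1$. It contains the countable torsion-free abelian groups and the poly-$\Z$ groups. Our first theorem contains Nawata's as the case $\Gamma=\Z$, $\lambda(\alpha_1)\neq1$.

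\begin{thmA}
Let $\Gamma\in\mathfrak C$. Two strongly outer actions $\alpha$ and $\beta$ of $\Gamma$ on $\W\otimes\K$ are cocycle conjugate if and only if $\lambda(\alpha_g)=\lambda(\beta_g)$ for all $g\in\Gamma$. Every homomorphism $\Gamma\to\R_+^\times$ occurs.
\end{thmA}

The second theorem shows that the corresponding statement for flows is false.

\begin{thmB}
Let $\nu\in\R\setminus\{0\}$, and let $X$ be a non-empty second countable locally compact Hausdorff space. There is a flow $\alpha$ on $\W\otimes\K$ with $\lambda(\alpha_t)=e^{\nu t}$ such that the non-zero ideals of $(\W\otimes\K)\rtimes_\alpha\R$ form an ordered set anti-isomorphic to the set of compact subsets of $X\times(0,1]\times\R$. This flow does not have the Rohlin property. For fixed $\nu$, continuum many of these flows have pairwise non-isomorphic crossed products.
\end{thmB}

By Theorem A, the restrictions of these flows to a given countable subgroup of $\R$ are all cocycle conjugate. By \cite{Ha}, so are their extensions to the weak closure. Together, the two theorems settle the problem posed above.

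\begin{corC}
Let $G$ be a second countable locally compact group and $\mu:G\to\R_+^\times$ an injective continuous homomorphism. The actions $\alpha$ of $G$ on $\W\otimes\K$ with $\lambda(\alpha_g)=\mu(g)$ form a single cocycle conjugacy class if and only if $G$ is discrete.
\end{corC}

Section \ref{sec:pre} fixes notation and states the known results that we use. In Section \ref{sec:coh} we prove a first cohomology vanishing theorem, adapting the induction of \cite{Na4}. The existence argument in \cite{Na3,Na4} embeds the crossed product into $\W$, which is impossible when the trace is scaled. In Section \ref{sec:conj} we replace it by a lifting argument and a Baire category argument, and prove Theorem A. In Section \ref{sec:ext} we study an extension of $T$ by a cone over $\mathcal O_2\otimes\K$. In Section \ref{sec:flow} we obtain the flows of Theorem B on generalized inductive limits, in the sense of \cite{BK}, of matrix algebras over this extension.

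\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Ideals are closed. Traces are non-zero, densely defined and lower semicontinuous, and $d_\sigma$ is the dimension function of a trace $\sigma$. We write c.p.c.\ for completely positive and contractive. A map $\varphi$ is \textit{$(\cF,\eps)$-multiplicative} if $\|\varphi(xy)-\varphi(x)\varphi(y)\|<\eps$ for $x,y\in\cF$.

If $B$ carries a flow, $\widehat B$ denotes the crossed product. An equivariant c.p.c.\ map $\varphi$ induces a c.p.c.\ map $\widehat\varphi$ between the crossed products by $\widehat\varphi(f)(t)=\varphi(f(t))$, and $\widehat\varphi$ commutes with the dual flows. An $L^1$-norm estimate shows that $\widehat\varphi$ is almost multiplicative on a given finite set whenever $\varphi$ is sufficiently multiplicative on a sufficiently large finite set.

We use three standard facts on Cuntz comparison of positive elements (see \cite{KR}).
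\begin{itemize}
\item[(C1)] If $a\leq b+\eps1$, then $(a-\eps)_+\precsim b$.
\item[(C2)] If $a\precsim(b-\delta)_+$ and $\eta>0$, there is $r$ with $\|a-r^*br\|<\eta$ and $\|r\|^2\leq(\|a\|+\eta)/\delta$.
\item[(C3)] In an algebra $C_0(Y)\otimes\mathcal O_2\otimes\K$, we have $a\precsim b$ whenever $a$ lies in the ideal generated by $b$.
\end{itemize}

\subsection{Razak-Jacelon algebra}
The algebra $T$ has stable rank one and strict comparison. Its weak closure $M$ in the GNS representation of $\tau$ is the AFD factor of type II$_\infty$. An action $\alpha$ on $T$ is \textit{strongly outer} if its extension $\tilde\alpha$ to $M$ is outer. Trace scaling actions are strongly outer.
\begin{itemize}
\item[(W1)] Automorphisms of $T$ with the same scaling factor are approximately unitarily equivalent (Razak; see \cite[Theorem 2.7]{Na1}).
\item[(W2)] There is a flow $\rho$ on $T$ with $\lambda(\rho_t)=e^t$ and $T\rtimes_\rho\R\cong\mathcal O_2\otimes\K$. Indeed, $T$ is a crossed product of $\mathcal O_2$ by a flow \cite{KK,Rob}. The dual flow scales $\tau$, since $\mathcal O_2\otimes\K$ has no trace, and we rescale time.
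\item[(W3)] If $A$ is simple, separable and nuclear with a unique trace up to scalar multiples, then $A\otimes T\cong T$. Indeed, $A$ is stably isomorphic to a monotracial algebra $A_0$, and $A_0\otimes\W\cong\W$ by \cite{CE,EGLN} (see also \cite{Na2}).
\end{itemize}

\subsection{Central sequence algebras}
Fix a free ultrafilter $\omega$ and let $F:=F(T)\cong F(\W)$ be Kirchberg's central sequence algebra \cite{Kir}. It has a unique tracial state $\tau_\omega$ and contains $M_2$ unitally. The natural map $\varrho:F\to M_\omega$ is onto, with kernel $J=\{x:\tau_\omega(x^*x)=0\}$. See \cite[Section 2.2 and Propositions 4.1, 4.2]{Na1}. For an action of $\Gamma$ on $T$, we write $F^\Gamma$ for the fixed point algebra.

Let $\mathbf U$ be the unitary group of $M(T)$ with the strict topology. We need the following.
\begin{itemize}
\item[(F1)] The unitary group of $F$ is the group of sequences $(u_n)$ in $\mathbf U$ with $\lim_\omega\Ad u_n=\id$, modulo those with $\lim_\omega u_n=1$ \cite[Section 2.2 and Proposition 4.9]{Na1}.
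\item[(F2)] Let $\Omega$ be compact and metrizable. Unital homomorphisms $\varphi,\psi:C(\Omega)\to F$ are unitarily equivalent if $\tau_\omega\circ\varphi=\tau_\omega\circ\psi$ and this trace is faithful.
\item[(F3)] Let a countable amenable group $\Gamma$ act on $T$. If $e,p\in F^\Gamma$ are projections with $\tau_\omega(e)=0<\tau_\omega(p)$, there is $s\in F^\Gamma$ with $s^*s=e$ and $ps=s$ \cite[Theorem B]{Sz2}.
\end{itemize}
For (F2), lift $\varphi$ and $\psi$ to sequences of unital c.p.\ maps into $\W^\sim$ by the Choi-Effros theorem. Along $\omega$ these satisfy the hypotheses of \cite[Theorem 5.2]{Na1} for all finite sets and tolerances. The diagonal argument in the proof of \cite[Theorem 5.3]{Na1} then gives the unitary.

We use the diagonal argument and reindexing in the usual way (see \cite{Kir} and \cite[Chapter 5]{Oc}). Reindexing maps any separable unital $\Gamma$-invariant subalgebra of $F$, unitally and equivariantly, into the commutant of a given separable subset.

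\section{First cohomology vanishing}\label{sec:coh}

The aim of this section is Theorem \ref{thm:P}. The first two conditions below are a version of property W in \cite{Na4}.

\begin{Def}
An action $\alpha$ of a countable group $\Gamma$ on $T$ has \textit{property (P)} if:
\begin{itemize}
\item[(P1)] $F^\Gamma$ contains $M_2$ unitally;
\item[(P2)] unital homomorphisms $\varphi,\psi:C(\Omega)\to F^\Gamma$ as in (F2) are unitarily equivalent in $F^\Gamma$;
\item[(P3)] every unitary $\alpha$-cocycle in $F$ has the form $g\mapsto v\alpha_g(v)^*$ for a unitary $v\in F$.
\end{itemize}
\end{Def}

In the next three lemmas, $\Gamma=N\rtimes\langle\xi\rangle$ is amenable with $\langle\xi\rangle\cong\Z$, and $\alpha$ is a strongly outer action of $\Gamma$ such that $\alpha|_N$ has property (P). Put $\theta:=\alpha_\xi$. It preserves $F^N$ and $\tau_\omega$.

By (P1) and reindexing, the commutant in $F^N$ of any separable set contains a unital copy $\mathcal U$ of $\bigotimes_{k\geq1}M_2$. Since $\mathcal U$ has a unique tracial state, $\tau_\omega(xd)=\tau_\omega(x)\tau_\omega(d)$ for $x\in F\cap\mathcal U'$ and $d\in\mathcal U$. Let $d_k$ be a rank one projection in the $k$-th factor. The spectral distribution of $\sum_{k\geq1}2^{-k}d_k$ is Lebesgue measure on $[0,1]$.

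\begin{lem}\label{lem:path}
Let $\varphi:C(\Omega)\to F^N$ be a unital homomorphism with $\tau_\omega\circ\varphi$ faithful. Every unitary $u\in F^N\cap\varphi(C(\Omega))'$ is joined to $1$ by a $2\pi$-Lipschitz unitary path in this algebra.
\end{lem}
\begin{proof}
Take $\mathcal U$ commuting with $u$ and $\varphi(C(\Omega))$. There is a self-adjoint $h\in\mathcal U$ with $\|h\|\leq\pi$ such that $z=e^{ih}$ is a Haar unitary. The pairs $(\varphi,z)$ and $(\varphi,uz)$ define homomorphisms $C(\Omega\times\mathbb T)\to F^N$. Both induce the product of $\tau_\omega\circ\varphi$ and Haar measure, which is faithful. By (P2), $uz=wzw^*$ for a unitary $w\in F^N\cap\varphi(C(\Omega))'$. The path $we^{ith}w^*e^{-ith}$, $0\leq t\leq1$, is as required.
\end{proof}

The second and third steps of the next proof follow Kishimoto's method \cite{Ki1}, as do \cite[Theorem 6.4]{Na1} and its relative version in \cite{Na4}.

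\begin{lem}\label{lem:rohlin}
Let $n\geq2$ and let $S\subset F$ be separable. In $F^N\cap S'$ there are a unitary $W$ with $\|W-1\|\leq2\pi/n$ and a partition of unity by projections $\{p_{1,j}\}_{j=0}^{n-1}\cup\{p_{2,j}\}_{j=0}^{n}$ such that $\Ad W\circ\theta$ permutes each of the two families cyclically.
\end{lem}
\begin{proof}
By reindexing we may ignore $S$.

\textit{Step 1.} Let $m=2^r$ be large. Let $\sigma$ be the action of $\Gamma$ on the AFD factor $\bigotimes_{\mathbb N}M_m$ of type II$_1$ that is trivial on $N$, with $\sigma_\xi$ implemented by the cyclic shift in each tensor factor. Outer actions of a countable amenable group on $M$ with the same module are cocycle conjugate \cite[Theorem 2.9]{Oc}. Hence $\tilde\alpha$ is cocycle conjugate to $\tilde\alpha\otimes\sigma$. So $M_\omega$ contains a partition of unity by $N$-invariant projections $\tilde p_0,\dots,\tilde p_{m-1}$ that $\xi$ permutes cyclically.

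Lift $\tilde p_0$ to a positive contraction $f'\in F$, and let $D$ be the C$^*$-algebra generated by its $\Gamma$-orbit. The ideal $D\cap J$ has a quasicentral, asymptotically invariant approximate unit \cite[Lemma 1.4]{Kas}. The diagonal argument gives a positive contraction $c\in J\cap F^\Gamma\cap D'$ that acts as a unit on $D\cap J$. Then $f:=(1-c)f'$ lies in $F^N$, and
\[
f\theta^j(f)=0\quad(0<j<m),\qquad\tau_\omega(f^k)=1/m\quad(k\geq1).
\]
Take $\mathcal U$ commuting with $f$, and put $d=d_1\cdots d_r$ and $h=\sum_{k\geq1}2^{-k}d_{r+k}$. The elements $fh$ and $dh$ have the same distribution, with support $[0,1]$. By (P2), $fh=wdhw^*$ for a unitary $w\in F^N$. The projection
\[
q:=wd\Bigl(1-\prod_{k=1}^r(1-d_{r+k})\Bigr)w^*\in F^N
\]
satisfies $q\leq mfh\leq mf$ and $\tau_\omega(q)=(1-1/m)/m$. In particular $q,\theta(q),\dots,\theta^{m-1}(q)$ are mutually orthogonal.

\textit{Step 2.} Let $K$ be the largest integer with $n(K+1)\leq m$, and let $L=\lfloor\sqrt K\rfloor$. We may assume $2L<K$. Put $q_k=\theta^{nk}(q)$. By (P2) for a two-point space, $q_0$ and $q_{K-L}$ are equivalent in $F^N$. So there is a $\pi/2$-Lipschitz path of projections $q(t)\leq q_0+q_{K-L}$ in $F^N$ with $q(0)=q_{K-L}$ and $q(t)=q_0$ for $t\geq1$. Put
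\[
p:=\sum_{k=0}^{K-L-1}\theta^{nk}(q(k/L)).
\]
The $k$-th term lies under $q_k+q_{k+K-L}$ if $k<L$, and equals $q_k$ otherwise. Thus $p$ is a projection and $p,\theta(p),\dots,\theta^{n-1}(p)$ are mutually orthogonal. Also
\[
\theta^n(p)-p=\sum_{k=1}^L\theta^{nk}\bigl(q((k-1)/L)-q(k/L)\bigr).
\]
The terms here have orthogonal supports, so $\|\theta^n(p)-p\|\leq\pi/(2L)$. Moreover $\tau_\omega(p)=(K-L)\tau_\omega(q)$ tends to $1/n$ as $m\to\infty$. By the diagonal argument there is a projection $p\in F^N$ with $\theta^n(p)=p$, $\tau_\omega(p)=1/n$, and $p\theta^j(p)=0$ for $0<j<n$.

\textit{Step 3.} The projection $e=1-\sum_{j<n}\theta^j(p)$ lies in $F^\Gamma\cap J$. If $e=0$, take $W=1$, $p_{1,j}=\theta^j(p)$ and $p_{2,j}=0$. Otherwise, (F3) for the subgroup generated by $N$ and $\xi^n$ gives $s\in F^N$ with $\theta^n(s)=s$, $s^*s=e$ and $ps=s$.

The elements $s_j=\theta^j(s)$, $j\in\Z/n\Z$, generate a copy of $M_{n+1}$ with unit $P=e+\sum_js_js_j^*$. On it $\theta$ is implemented by $V=e+\sum_js_{j+1}s_j^*$, whose eigenvalues are $e^{2\pi ij/n}$ for $0\leq j\leq n$. Replace these by $e^{2\pi ij/(n+1)}$. This gives a unitary $V'$ in the same matrix algebra with $\|V'-V\|\leq2\pi/n$, such that $\Ad V'$ cyclically permutes $n+1$ minimal projections $p_{2,j}$ with sum $P$. Put $W=V'V^*+1-P$ and $p_{1,j}=\theta^j(p)-s_js_j^*$.
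\end{proof}

We next apply the argument of Herman and Ocneanu \cite{HO}.

\begin{lem}\label{lem:stable}
Let $\varphi:C(\Omega)\to F^\Gamma$ be a unital homomorphism with $\tau_\omega\circ\varphi$ faithful, and put $B=F^N\cap\varphi(C(\Omega))'$. For every unitary $u\in B$ there is a unitary $v\in B$ with $u=v\theta(v)^*$.
\end{lem}
\begin{proof}
Put $u_0=1$ and $u_j=u\theta(u_{j-1})$. Fix $n\geq2$, and let $n_1=n$, $n_2=n+1$. By Lemma \ref{lem:path} there are $2\pi$-Lipschitz unitary paths $x_i$ in $B$ from $1$ to $\theta^{-n_i}(u_{n_i}^*)$. The unitaries $v_{i,j}=u_j\theta^j(x_i(j/n_i))$ satisfy
\[
v_{i,0}=v_{i,n_i}=1,\qquad\|v_{i,j}\theta(v_{i,j-1})^*-u\|\leq2\pi/n\quad(1\leq j\leq n_i).
\]
Apply Lemma \ref{lem:rohlin} to a set $S$ containing $\varphi(C(\Omega))$, $u$, and all $v_{i,j}$ and $\theta(v_{i,j})$. Then $v=\sum_{i}\sum_{j<n_i}v_{i,j}p_{i,j}$ is a unitary in $B$ with $\|vW\theta(v)^*W^*-u\|\leq2\pi/n$. Hence $\|v\theta(v)^*-u\|\leq6\pi/n$, and the diagonal argument finishes the proof.
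\end{proof}

\begin{thm}\label{thm:P}
Every strongly outer action on $T$ of a group in $\mathfrak C$ has property (P).
\end{thm}
\begin{proof}
This holds for the trivial group by Section \ref{sec:pre}. It passes to increasing unions by the diagonal argument. It remains to treat $\Gamma=N\rtimes\langle\xi\rangle$ as above.

(P1) Let $\varphi:M_2\to F^N$ be unital. By (P2) for $N$, the projections $\varphi(e_{11})$ and $\theta(\varphi(e_{11}))$ are equivalent in $F^N$. So $\Ad u\circ\theta\circ\varphi=\varphi$ for a unitary $u\in F^N$. Write $u=v\theta(v)^*$ with $v\in F^N$. Then $\Ad v^*\circ\varphi$ maps into $F^\Gamma$.

(P2) Choose a unitary $w\in F^N$ with $\Ad w\circ\psi=\varphi$. Then $w\theta(w)^*$ commutes with $\varphi(C(\Omega))$, so it equals $v\theta(v)^*$ for a unitary $v\in F^N\cap\varphi(C(\Omega))'$. The unitary $v^*w$ lies in $F^\Gamma$ and carries $\psi$ to $\varphi$.

(P3) Let $u$ be a cocycle. Passing to a cohomologous cocycle, we may assume $u_g=1$ for $g\in N$. Then $\alpha_g(u_\xi)=u_{g\xi}=u_{\xi(\xi^{-1}g\xi)}=u_\xi$ for $g\in N$. Hence $u_\xi=v\theta(v)^*$ with $v\in F^N$. The cocycles $u$ and $g\mapsto v\alpha_g(v)^*$ agree on $N\cup\{\xi\}$, so they are equal.
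\end{proof}

\section{Cocycle conjugacy}\label{sec:conj}

We now prove Theorem A. In place of the Evans-Kishimoto intertwining \cite{EK} we use a category argument, of the kind that underlies Effros' theorem on Polish transformation groups \cite{Ef}.

The Polish group $\mathbf G=\mathbf U^\Gamma\rtimes\overline{\mathrm{Inn}}(T)$ acts continuously on the Polish space $\Aut(T)^\Gamma\times\mathbf U^{\Gamma\times\Gamma}$ by
\begin{align*}
u\cdot(\gamma,c)&=\bigl(\Ad u_g\circ\gamma_g,\ u_g\gamma_g(u_h)c(g,h)u_{gh}^*\bigr)&&(u\in\mathbf U^\Gamma),\\
\sigma\cdot(\gamma,c)&=\bigl(\sigma\circ\gamma_g\circ\sigma^{-1},\ \sigma(c(g,h))\bigr)&&(\sigma\in\overline{\mathrm{Inn}}(T)).
\end{align*}
Identify an action $\alpha$ with the point $(\alpha,1)$. Then $\beta\in\mathbf G\alpha$ means that $\beta$ is cocycle conjugate to $\alpha$ via an approximately inner automorphism. We have $(\Ad v)\cdot\alpha=(v\alpha_g(v)^*)_g\cdot\alpha$ for $v\in\mathbf U$. Hence $\mathbf U^\Gamma\alpha$ is dense in $\overline{\mathbf G\alpha}$.

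\begin{lem}\label{lem:baire}
If $\alpha$ satisfies (P3), then $\mathbf G\alpha$ is comeager in its closure.
\end{lem}
\begin{proof}
Let $\mathbf V$ be a neighborhood of $1$ in $\mathbf G$. We claim that $O\cap\mathbf U^\Gamma\alpha\subset\mathbf V\alpha$ for some open set $O\ni\alpha$. Otherwise there are $u^{(n)}\in\mathbf U^\Gamma$ with $u^{(n)}\cdot\alpha\to\alpha$ and $u^{(n)}\cdot\alpha\notin\mathbf V\alpha$. The sequences $(u_g^{(n)})_n$ define a cocycle in $F$. By (P3) and (F1) there are $v_n\in\mathbf U$ such that, along $\omega$,
\[
\Ad v_n\to\id,\qquad w_g^{(n)}:=u_g^{(n)}\alpha_g(v_n)v_n^*\to1.
\]
Then $u^{(n)}\cdot\alpha=w^{(n)}\cdot((\Ad v_n)\cdot\alpha)$ lies in $\mathbf V\alpha$ for some $n$, a contradiction.

By the claim, $\mathbf V\alpha$ is somewhere dense in $\overline{\mathbf G\alpha}$ for every $\mathbf V$. Suppose that $\mathbf G\alpha$ were covered by countably many closed nowhere dense subsets of $\overline{\mathbf G\alpha}$. By the Baire theorem in $\mathbf G$, one of them would contain a translate of some $\mathbf V\alpha$, which is impossible. So $\mathbf G\alpha$ is not meager. Being analytic, it is comeager in a non-empty relatively open set. The translates of that set cover the dense set $\mathbf G\alpha$, and the lemma follows.
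\end{proof}

The inductive step below is modeled on Matui's treatment of $\Z^n$-actions on $\mathcal O_2$ \cite{Ma}.

\begin{proof}[Proof of Theorem A]
The scaling factors are clearly invariants. A homomorphism $\mu$ is realized on $T\otimes\bigotimes_\Gamma M_{2^\infty}\cong T$ by the tensor product of $g\mapsto\rho_{\log\mu(g)}$ and the Bernoulli shift.

We show by induction over $\mathfrak C$ that $\beta\in\mathbf G\alpha$ whenever $\alpha$ and $\beta$ are strongly outer with the same scaling factors. It suffices to show $\beta\in\overline{\mathbf G\alpha}$. Indeed, by symmetry the two orbits then have the same closure, and they meet by Theorem \ref{thm:P} and Lemma \ref{lem:baire}.

There is nothing to prove for the trivial group. Suppose that $\Gamma$ is an increasing union of groups $\Gamma_k$ for which the statement holds. For each $k$, some point of $\mathbf G\alpha$ agrees with $\beta$ in all coordinates belonging to $\Gamma_k$. These points converge to $\beta$.

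Now let $\Gamma=N\rtimes\langle\xi\rangle$, and assume the statement for $N$. After conjugating $\alpha$ by an approximately inner automorphism, we have $\beta_g=\Ad u_g\circ\alpha_g$ for $g\in N$, where $u$ is an $\alpha|_N$-cocycle in $\mathbf U$. Let $\mathcal G$ be the group of sequences $(x_ng)_n$ in $\mathbf U\rtimes_\alpha\Gamma$, with $g$ independent of $n$, for which $\lim_\omega\Ad x_n$ exists in $\Aut(T)$, modulo the sequences in $\mathbf U$ that tend to $1$ along $\omega$. By (F1), the homomorphism
\[
\Phi:\mathcal G\to\Aut(T)\times\Gamma,\qquad\Phi((x_ng)_n)=\bigl(\lim\nolimits_\omega\Ad x_n\circ\alpha_g,\ g\bigr),
\]
has the unitary group of $F$ as its kernel.

The constant sequences $j(g)=u_gg$ give a homomorphism $j:N\to\mathcal G$ with $\Phi(j(g))=(\beta_g,g)$. By (W1) there is $w\in\mathcal G$ with $\Phi(w)=(\beta_\xi,\xi)$. Then $j'(g)=wj(\xi^{-1}g\xi)w^{-1}$ is another homomorphism with $\Phi\circ j'=\Phi\circ j$. Inner automorphisms of $T$ act trivially on $F$, so conjugation by $j(g)$ acts on $F$ as $\alpha_g$. Therefore $g\mapsto j'(g)j(g)^{-1}$ is an $\alpha|_N$-cocycle in $F$. By (P3), $j'(g)=vj(g)v^{-1}$ for a unitary $v\in F$.

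Replacing $w$ by $v^{-1}w$, we obtain $j'=j$. Hence $j(g\xi^k):=j(g)w^k$ extends $j$ to a homomorphism on $\Gamma$ with $\Phi(j(g))=(\beta_g,g)$ for all $g\in\Gamma$. If $(u_g^{(n)}g)_n$ represents $j(g)$, then $\lim_\omega u^{(n)}\cdot\alpha=\beta$.
\end{proof}

\section{An extension of the model flow}\label{sec:ext}

Here we construct the building block and the connecting maps for Theorem B.

Let $\rho$ be as in (W2) and put $C=T\rtimes_\rho\R\cong\mathcal O_2\otimes\K$. We regard $T$ and the canonical unitaries $U_t=e^{itH}$ as lying in $M(C)$. The dual flow fixes $T$ and satisfies $\hat\rho_p(g(H))=g(H-p)$. For $c\in C$ and $g\in C_0(\R)$,
\begin{equation}\label{eq:decay}
\|\hat\rho_p(c)g(H)\|=\|cg(H+p)\|\to0\qquad(|p|\to\infty).
\end{equation}
In particular $T\cap C=0$.

Fix $X$ as in Theorem B, and put $Y=X\times(0,1]$ and $Z=Y\times\R$. Regarding elements of $T$ as constant functions, define
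\[
I:=C_0(Y,C),\qquad E:=T+I\subset C_b(Y,M(C)).
\]
Then $E$ is a separable nuclear C$^*$-algebra with the flow $\Ad U_t$, and the quotient map $Q:E\to T\subset E$ is equivariant. The formula
\[
h_r(a+c)(x,s)=a+c(x,rs)\qquad(a\in T,\ c\in I,\ 0\leq r\leq1),
\]
where $c(x,0)=0$, defines a point-norm continuous path of equivariant endomorphisms of $E$ from $h_0=Q$ to $h_1=\id$.

The algebra $E\otimes M_k$ arises in the same way from $(T\otimes M_k,\rho\otimes\id)$, which also satisfies (W2). So everything in this section applies to it.

\begin{lem}\label{lem:comp}
Let $x,y\in E_+$ and $k,l\in\mathbb N$. If $k\,d_\tau(Q(x))<l\,d_\tau(Q(y))$, then $x^{\oplus k}\precsim y^{\oplus(l+1)}$.
\end{lem}
\begin{proof}
Let $\eps>0$. By strict comparison in $T$, there is a matrix $r$ over $E$ such that $w=x^{\oplus k}-r^*y^{\oplus l}r$ satisfies $\|Q(w)\|<\eps$. Then $c=(w-\eps)_+$ is a matrix over $I$, and $(x^{\oplus k}-\eps)_+\precsim y^{\oplus l}\oplus c$ by (C1). Since $Q(y)\neq0$ and $T\cap C=0$, the function $y$ vanishes at no point of $Y$. As $C$ is simple, a strictly positive element $b$ of $\overline{yIy}$ is full in $I$. By (C3), $c\precsim b\precsim y$.
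\end{proof}

Let $\cF\subset E$ be a finite set of contractions and let $B$ be a C$^*$-algebra with an action of $\R$, not necessarily continuous. An \textit{$(\cF,\eps)$-chain} in $B$ is a finite sequence $\varphi_0,\dots,\varphi_n$ of equivariant $(\cF,\eps)$-multiplicative c.p.c.\ maps $E\to B$ such that $\|\varphi_j(x)-\varphi_{j+1}(x)\|<\eps$ for $x\in\cF\cup\cF\cF$. A path of equivariant homomorphisms yields such a chain by subdivision. The following way of gluing a chain goes back to Voiculescu \cite{V}.

\begin{lem}\label{lem:glue}
Let $\varphi_0,\dots,\varphi_n$ be an $(\cF,\eps)$-chain in $B$. Let $e_i\in M(B)$ be invariant positive contractions with $e_{i+1}e_i=e_i$ and $\lim_i\|[e_i,\varphi_j(x)]\|=0$ for all $j$ and all $x\in E$. For given $i$ put $f_0=1$, $f_j=e_{i+n+1-j}$ for $1\leq j\leq n$, $f_{n+1}=0$, and
\[
g_j=(f_j-f_{j+1})^{1/2},\qquad\psi_k(x)=\sum_{j=0}^ng_j\varphi_{\min(j,k)}(x)g_j .
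\]
For all large $i$, the maps $\psi_0,\dots,\psi_n$ form an $(\cF,5\eps)$-chain. Moreover:
\begin{itemize}
\item[(a)] $e_i\psi_n(x)e_i=e_i\varphi_n(x)e_i$ for all $x\in E$;
\item[(b)] if $\varphi_0(E)$ commutes with every $e_l$, then $\psi_0=\varphi_0$;
\item[(c)] a projection $P$ that commutes with $\varphi_0(E)$ and satisfies $Pe_{i+n}=e_{i+n}$ commutes with every $\psi_k(E)$.
\end{itemize}
\end{lem}
\begin{proof}
The $g_j$ commute, $\sum_jg_j^2=1$, and $g_jg_l=0$ for $|j-l|\geq2$. So each $\psi_k$ is equivariant and c.p.c., and $\|\psi_{k+1}(x)-\psi_k(x)\|\leq\|\varphi_{k+1}(x)-\varphi_k(x)\|$.

Let $i\to\infty$ and pass to the sequence algebra of $M(B)$. There the $g_j$ are central in the C$^*$-algebra that they generate together with all $\varphi_l(E)$. In an irreducible representation of this algebra they are scalars, of which at most two consecutive ones are non-zero. So $\psi_k$ becomes a convex combination of some $\varphi_l$ and $\varphi_{l+1}$, and is within $\eps$ of $\varphi_l$ on $\cF\cup\cF\cF$. Hence $\limsup_i\|\psi_k(xy)-\psi_k(x)\psi_k(y)\|\leq4\eps$ for $x,y\in\cF$.

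Part (a) holds because $g_ne_i=e_i$ and $g_je_i=0$ for $j<n$. Part (b) is clear. For (c), note that $P$ commutes with $g_0$ and that $Pg_j=g_j$ for $j\geq1$.
\end{proof}

The next proposition is the key step. It gives a map that is almost isometric modulo $I$, but agrees with $x\mapsto x\otimes1$ over a prescribed compact subset of $Y$ and a prescribed bounded part of the spectrum of $H$.

\begin{pro}\label{pro:theta}
Let $\cF\subset E$ be finite, let $Y_0\subset Y$ be compact, and let $\eps,R>0$. There are $N\in\mathbb N$ and an equivariant $(\cF,\eps)$-multiplicative c.p.c.\ map $\Theta:E\to E\otimes M_N$ such that
\begin{itemize}
\item[(i)] $\|(Q\otimes\id)(\Theta(x))\|>\|x\|-\eps$ for $x\in\cF$;
\item[(ii)] $g(H)\,\Theta(x)(y)\,g'(H)=\bigl(g(H)x(y)g'(H)\bigr)\otimes1_N$ for all $x\in E$, $y\in Y_0$, and $g,g'\in C_c(\R)$ supported in $[-R,R]$.
\end{itemize}
\end{pro}
\begin{proof}
We may assume that $\cF$ consists of contractions. Put $\delta=\eps/125$. Call a map $\varphi$ \textit{norming} if $\|\varphi(x)\|>\|x\|-\eps$ for $x\in\cF$. Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$, and put $\chi_i(s)=\chi(s/2^i)$.

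\textit{Step 1.} Let $\Lambda:M(C)\to M(\K(L^2(\R))\otimes T)$ be the regular representation,
\[
(\Lambda(a)\zeta)(s)=\rho_{-s}(a)\zeta(s),\qquad(\Lambda(U_t)\zeta)(s)=\zeta(s-t).
\]
It is faithful. The action $\id\otimes\rho_t$ fixes every $\Lambda(U_s)$ and sends $\Lambda(a)$ to $\Lambda(\rho_t(a))$. So on $T+C$ the map $\Lambda$ intertwines $\Ad U_t$ and $\id\otimes\rho_t$.

Choose $y_1,\dots,y_m\in Y$ such that $x\mapsto\bigoplus_l\Lambda(x(y_l))$ is norming. Composing this map with the path $h_r$ gives an $(\cF,\delta)$-chain $\varphi_0,\dots,\varphi_n$ in $M(\K(L^2(\R,\mathbb C^m))\otimes T)$. Here $\varphi_n$ is norming and $\varphi_0(x)$ is multiplication by $s\mapsto\rho_{-s}(Q(x))$.

Let $e_i$ be multiplication by $\chi_i$. It is invariant and commutes with $\Lambda(T)$. It asymptotically commutes with $\Lambda(C)$, because $\|\chi_i-\chi_i(\cdot-t)\|_\infty\to0$ uniformly for bounded $t$. Also $e_i\to1$ strictly. Apply Lemma \ref{lem:glue} with $i$ so large that $e_i\varphi_n(\cdot)e_i$ is norming. By (c), we may compress the resulting chain to $\mathcal H=L^2([-L,L],\mathbb C^m)$, where $L=2^{i+n+1}$.

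The compressed maps take values in $B(\mathcal H)\otimes_{\min}T$. Indeed, the compression of $\Lambda(a)$ lies in $C([-L,L])\otimes T$ for $a\in T$, the operator $\Lambda(g(H))$ acts on the Hilbert space factor only, and the products $ag(H)$ span a dense subspace of $C$. By (b), the first compressed map is $x\mapsto(\rho_{-s}(Q(x)))_{|s|\leq L}$. It is joined to $1\otimes Q$ by the path of equivariant homomorphisms $x\mapsto(\rho_{-rs}(Q(x)))_{|s|\leq L}$, $0\leq r\leq1$. We thus have an $(\cF,5\delta)$-chain in $B(\mathcal H)\otimes T$ from $1\otimes Q$ to a norming map.

\textit{Step 2.} This chain takes values in $D\otimes T$ for a separable subalgebra $D\subset B(\mathcal H)$. Choose finite rank positive contractions $e_i'$ on $\mathcal H$ that are quasicentral for $D$, tend strongly to $1$, and satisfy $e_{i+1}'e_i'=e_i'$. The elements $e_i'\otimes1$ are invariant and commute with $(1\otimes Q)(E)$. Apply Lemma \ref{lem:glue} to them with $i$ large, and compress to the range of the last $e'_l$ that is used. If $N$ is the dimension of this range, we get an $(\cF,25\delta)$-chain in $T\otimes M_N$ from $Q\otimes1_N$ to a map $\vartheta$. By (a), $\vartheta$ is norming.

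\textit{Step 3.} Reverse this chain, regard it as a chain in $E\otimes M_N$, and continue it along the path $h_r\otimes1_N$. This gives an $(\cF,25\delta)$-chain from $\vartheta$ to $\id\otimes1_N$.

Take $u_i\in C_c(Y,[0,1])$ with $u_{i+1}u_i=u_i$, eventually equal to $1$ on each compact set, and put $e_i''=u_i\chi_i(H)$. These are invariant multipliers of $E$ that multiply $E$ into $I$, and $e''_ic\to c$ for $c\in I$. Writing $\chi(s)=\int\check\chi(t)e^{ist}dt$, we have for $a\in T$
\[
\|[e_i'',a]\|\leq\int|\check\chi(t)|\,\|\rho_{t/2^i}(a)-a\|\,dt\to0 .
\]
Apply Lemma \ref{lem:glue} to $e''_i\otimes1_N$, with $i$ so large that $u_i=1$ on $Y_0$ and $2^i\geq R$. Let $\Theta$ be the last map of the resulting $(\cF,\eps)$-chain. Modulo $I$ we have $g_0=1$ and $g_j=0$ for $j\geq1$. So $(Q\otimes\id)\circ\Theta=\vartheta$, which gives (i). Part (a) of the lemma gives (ii).
\end{proof}

We also need the crossed product of $E$. Let $e^{it\hat H}$ be the canonical unitaries in $M(\widehat E)$. The elements $g(\hat H)xg'(\hat H)$, with $x\in E$ and $g,g'\in C_c(\R)$, span a dense subspace $\widehat E^{\,0}$. Let $Z^+=Z\cup\{\infty\}$ be the one-point compactification.

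\begin{lem}\label{lem:cross}
There is an isomorphism $\widehat E\cong C(Z^+,C)$ under which $b=g(\hat H)xg'(\hat H)$ has the values
\[
b(y,p)=\hat\rho_p\bigl(g(H+p)x(y)g'(H+p)\bigr),\qquad b(\infty)=g(H)Q(x)g'(H).
\]
\end{lem}
\begin{proof}
These evaluations are the homomorphisms given by the covariant pairs $(\hat\rho_p\circ\mathrm{ev}_y,U)$ and $(Q,U)$. If $x=a+c$ with $a\in T$ and $c\in I$, then $b(y,p)-b(\infty)=g(H)\hat\rho_p(c(y))g'(H)$. This is continuous on $Z$ and vanishes at infinity by \eqref{eq:decay}. So we have a homomorphism $\widehat E\to C(Z^+,C)$.

The flow is inner on $I$. On $\widehat I$ our map is the usual isomorphism $\widehat I\cong I\otimes C_0(\R)=C_0(Z,C)$, followed by the fiberwise automorphism $\hat\rho_p$. On the quotient $\widehat T=C$ it is the identity. The five lemma applies.
\end{proof}

For $\Theta$ as in Proposition \ref{pro:theta} we have $\widehat\Theta(g(\hat H)xg'(\hat H))=g(\hat H)\Theta(x)g'(\hat H)$. Hence, if $g$ and $g'$ are supported in $[-R/2,R/2]$, then $b=g(\hat H)xg'(\hat H)$ satisfies
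\begin{equation}\label{eq:local}
\widehat\Theta(b)(y,p)=b(y,p)\otimes1_N\qquad(y\in Y_0,\ |p|\leq R/2).
\end{equation}

\section{Flows without the Rohlin property}\label{sec:flow}

In this section we prove Theorem B and Corollary C. We shall choose algebras and maps
\[
E_1=E,\qquad E_{n+1}=E_n\otimes M_{N_n+N_n'},\qquad\Theta_n(x)=x^{\oplus N_n}\oplus\Theta_n'(x),
\]
where $\Theta_n':E_n\to E_n\otimes M_{N_n'}$ comes from Proposition \ref{pro:theta}. Thus $E_n=E\otimes M_{k_n}$ for some $k_n$. Let $\tau_n$ be the tensor product of $\tau\circ Q$ with the normalized trace of $M_{k_n}$, and put $d_n=d_{\tau_n}$. Write $\Theta_{m,n}=\Theta_{m-1}\circ\dots\circ\Theta_n$.

The maps $\Theta_n$ induce maps on countably many systems $(B_n)_n$, namely $(M_k(E_n))_n$ for $k\in\mathbb N$ and $(\widehat E_n)_n$. We denote all induced maps by the same letters. As soon as $B_j$ is defined, fix a dense sequence in $(B_j)_+$. For each of the first $n$ systems, let $S_n\subset(B_n)_+$ consist of the images of the first $n$ terms of these sequences, for $j\leq n$. For positive elements $x,y$ of a C$^*$-algebra put
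\[
\Delta_R(x,y)=\inf\{\|x-r^*yr\|:\|r\|\leq R\}.
\]
Fix compact sets $Y_1\subset Y_2\subset\cdots$ whose interiors cover $Y$. At stage $n$ we make three choices, in this order.

\begin{itemize}
\item[(1)] For all $x,y\in S_n$ and $R\in\{1,\dots,n\}$, pick $r$ with $\|r\|\leq R$ and $\|x-r^*yr\|<\Delta_R(x,y)+1/n$. Choose a finite set $\cF_n\subset E_n$ containing $\Theta_{n-1}(\cF_{n-1})$ and the set $S_n$ of the system $(E_n)$, and choose $0<\eps_n\leq\min(\eps_{n-1}/2,1/n)$. We do this so that, for every equivariant $(\cF_n,3\eps_n)$-multiplicative c.p.c.\ map $\Psi$ on $E_n$, the induced maps satisfy
\begin{equation}\label{eq:witness}
\|\Psi(xy)-\Psi(x)\Psi(y)\|\leq\tfrac1n,\qquad\|\Psi(r^*yr)-\Psi(r)^*\Psi(y)\Psi(r)\|\leq\tfrac1n
\end{equation}
for all these $x,y,r$.
\item[(2)] Apply Proposition \ref{pro:theta} to $\cF_n$, $Y_n$, $\eps_n$ and $R=2n$ to obtain $\Theta_n'$.
\item[(3)] Choose $N_n$ so large that $N_n'<2^{-n}N_n$ and
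\[
d_{\tau_n\otimes\mathrm{Tr}}\bigl((\Theta_n'(x)-1/n)_+\bigr)<2^{-n}N_n
\]
for all positive $x\in\cF_n$. The left side is finite because $\tau_n$ is densely defined.
\end{itemize}
The map $\Theta_n$ again has all the properties listed in Proposition \ref{pro:theta}.

Define $\Theta_{\infty,n}(x)=(\Theta_{m,n}(x))_m$ in the ultraproduct $\prod_\omega E_m$. By telescoping, $\Theta_{\infty,n}$ is $(\cF_n,3\eps_n)$-multiplicative. It follows that
\[
A:=\overline{\textstyle\bigcup_n\Theta_{\infty,n}(E_n)}
\]
is a separable C$^*$-algebra. The flows on the $E_n$ induce a flow $\alpha$ on $A$ for which all $\Theta_{\infty,n}$ are equivariant.

Compression to the upper left corner gives equivariant c.p.c.\ maps $\kappa_{n,m}:E_m\to E_n$ with $\kappa_{n,m}\circ\Theta_{m,n}=\id$. For $x=(x^{(m)})_m\in A$, the norm limit $\kappa_n(x)=\lim_\omega\kappa_{n,m}(x^{(m)})$ exists, since it does on a dense subspace. So we obtain equivariant c.p.c.\ maps $\kappa_n:A\to E_n$ with $\kappa_n\circ\Theta_{\infty,j}=\Theta_{n,j}$ for $j\leq n$. Hence $\Theta_{\infty,n}\circ\kappa_n\to\id$ pointwise, and $A$ is nuclear.

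Let $B$ be one of the algebras $M_k(A)$ or $\widehat A$, with corresponding system $(B_n)$. For $x\in B$ write $x_n=\kappa_n(x)$. Then $x_n$ is a corner of $x_{n+1}$, and $\Theta_{\infty,n}(x_n)\to x$. Call the elements of $\bigcup_n\Theta_{\infty,n}(S_n)$ \textit{test elements}; they are dense in $B_+$. By \eqref{eq:witness}, $\|(xy)_n-x_ny_n\|\to0$ for test elements, and hence for all $x,y\in B$.

\begin{lem}\label{lem:transfer}
Let $x,y\in B_+$ and $\eps,\delta>0$. If $(x_n-\eps)_+\precsim(y_n-\delta)_+$ for infinitely many $n$, then $(x-\eps)_+\precsim y$.
\end{lem}
\begin{proof}
By (C2) there is $R\in\mathbb N$ with $\Delta_R(x_n,y_n)\leq\eps$ for these $n$. For test elements $x',y'$, the choice (1) gives $\Delta_R(x',y')\leq\Delta_R(x_n',y_n')+2/n$ for large $n$. The function $\Delta_R$ is Lipschitz with a constant depending only on $R$. By density, $\Delta_R(x,y)\leq\liminf_n\Delta_R(x_n,y_n)\leq\eps$. Now use (C1).
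\end{proof}

\begin{pro}\label{pro:simple}
The algebra $A$ is simple. It has a unique trace $\tau_A$ up to scalar multiples, and $\tau_A\circ\alpha_t=e^t\tau_A$.
\end{pro}
\begin{proof}
For $x\in A_+$ put $D_\eps(x)=\lim_\omega d_n((x_n-\eps)_+)$ and $D(x)=\sup_{\eps>0}D_\eps(x)$. We claim that
\begin{equation}\label{eq:rank}
0<D_\eps(x)<\infty\qquad(0<\eps<\|x\|).
\end{equation}
If $\|x-x'\|<\eta<\eps$, then $D_{\eps+\eta}(x')\leq D_\eps(x)\leq D_{\eps-\eta}(x')$ by (C1). So we may assume that $x$ is a test element. The numbers $a_n=d_n((x_n-\eps)_+)$ are finite. For large $n$ they are positive by Proposition \ref{pro:theta}(i), and (3) gives
\[
(1-2^{-n})a_n\leq a_{n+1}\leq a_n+2^{-n}.
\]
This proves \eqref{eq:rank}.

Lemmas \ref{lem:comp} and \ref{lem:transfer} show that
\begin{equation}\label{eq:compA}
kD_\eps(x)<lD_\delta(y)\quad\Longrightarrow\quad(x-\eps)_+^{\oplus k}\precsim y^{\oplus(l+1)}.
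\end{equation}
If $y\neq0$ and $\delta<\|y\|$, then by \eqref{eq:rank} the hypothesis holds with $k=1$ and $l$ large. So $A$ is simple.

The formula $\tau_A(x)=\sup_{\eps>0}\lim_\omega\tau_n((x_n-\eps)_+)$ is the restriction to $A$ of a lower semicontinuous tracial weight on $\prod_\omega E_n$ (see \cite[Lemma 3.1]{ERS} and \cite[Definition 2.1]{Sz2}). By \eqref{eq:rank}, $\tau_A$ is non-zero and densely defined. Since the flow scales each $\tau_n$ by $e^t$, we have $\tau_A\circ\alpha_t=e^t\tau_A$.

Let $\sigma$ be any trace on $A$, and let $\mathcal P$ be the set of non-zero elements $(z-\eps)_+$ with $z\in A_+$ and $\eps>0$. By (C1) and the asymptotic multiplicativity of $\kappa_n$, we have $D((z-\eps)_+)\leq D_\eps(z)$. So both $D$ and $d_\sigma$ are finite and positive on $\mathcal P$. For $x,y\in\mathcal P$, \eqref{eq:compA} shows that $kD(x)<lD(y)$ implies $kd_\sigma(x)\leq(l+1)d_\sigma(y)$. Letting $k\to\infty$ with $l/k$ tending to $D(x)/D(y)$ from above gives
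\[
d_\sigma(x)/d_\sigma(y)\leq D(x)/D(y).
\]
By symmetry, $d_\sigma$ is a multiple of $D$ on $\mathcal P$. Since $\sigma(z)=\int_0^\infty d_\sigma((z-s)_+)\,ds$, the trace is unique up to scalar multiples.
\end{proof}

\begin{pro}\label{pro:ideals}
The ordered set of non-zero ideals of $\widehat A$ is anti-isomorphic to the set of compact subsets of $Z$.
\end{pro}
\begin{proof}
Let $\mathcal U$ be the UHF algebra $\varinjlim M_{k_n}$. By Lemma \ref{lem:cross}, we may regard $\widehat E_n$ as the subalgebra $C(Z^+,C\otimes M_{k_n})$ of $C(Z^+,C\otimes\mathcal U)$.

Let $K\subset Z$ be compact. If $b\in\Theta_{\infty,j}(\widehat E_j^{\,0})$, then $b_n|_K$ is eventually constant by \eqref{eq:local}. Hence $\Pi_K(b)=\lim_nb_n|_K$ exists for every $b\in\widehat A$ and defines a homomorphism
\[
\Pi_K:\widehat A\to C(K,C\otimes\mathcal U).
\]
If $b'\in\widehat E_j^{\,0}$, then \eqref{eq:local} gives $\Pi_K(\Theta_{\infty,n}(b'\otimes1))=b'|_K$ for large $n$. So $\Pi_K$ is onto. Put $J_K=\ker\Pi_K$.

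Since $C\otimes\mathcal U$ is simple, the ideals containing $J_K$ are exactly the $J_{K'}$ with $K'\subset K$ compact. Also, $J_{K_1}\subset J_{K_2}$ if and only if $K_1\supset K_2$, as one sees in the quotient for $K_1\cup K_2$. In particular $J_K\neq0$, because $Z$ is not compact. It remains to show that every non-zero ideal contains some $J_K$.

For $z\in Z^+$, the sequence $\|b_n(z)\|$ is non-decreasing, since $b_n(z)$ is a corner of $b_{n+1}(z)$. Hence
\[
\{b\in\widehat A:\ b_n(\infty)=0\text{ for all }n\}
\]
is the kernel of the homomorphism $b\mapsto(b_n(\infty))_n$ into $\prod_\omega(C\otimes M_{k_n})$. This ideal is invariant under the dual flow, and it is proper because $\kappa_1$ is onto. As $A$ is simple, it is zero by Takai duality.

Now let $b\in\widehat A_+$ be non-zero. There are $n$ and $\delta>0$ with $\|b_n(\infty)\|>\delta$. By continuity there is a compact set $K\subset Z$ with $\|b_n(z)\|>\delta$ for $z\in Z^+\setminus K$. The same inequality holds for $b_m$ whenever $m\geq n$.

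Let $c\in(J_K)_+$ and $\eps>0$. For large $m$, the function $(c_m-\eps)_+$ vanishes on $K$, while $(b_m-\delta)_+$ vanishes nowhere outside $K$. By (C3), $(c_m-\eps)_+\precsim(b_m-\delta)_+$. Lemma \ref{lem:transfer} gives $(c-\eps)_+\precsim b$. Thus $J_K$ lies in the ideal generated by $b$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{pro:simple} and (W3), $A\otimes T\cong T$. The flow $t\mapsto\alpha_{\nu t}\otimes\id$ has scaling factors $e^{\nu t}$. Its crossed product is isomorphic to $\widehat A\otimes T$, which has the same ideal lattice as $\widehat A$ because $T$ is simple and nuclear. Proposition \ref{pro:ideals} gives the first assertion.

Recall that a flow $\beta$ has the Rohlin property \cite{Ki2,Sz1} if for each $p>0$ the continuous part of the central sequence algebra contains a unitary $u$ with $\beta_t(u)=e^{ipt}u$. Conjugation by a representing sequence of $u$ converges pointwise to the corresponding dual automorphism of the crossed product. So every ideal of the crossed product is invariant under the dual flow. A Rohlin flow on a simple algebra therefore has a simple crossed product, and our flow is not a Rohlin flow.

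The ideal lattice determines the space $Z$. Its points are the maximal ideals, and its compact sets are the sets of maximal ideals containing a given non-zero ideal. A set is closed exactly when it meets every compact set in a compact set. For a non-empty subset $S\subset\mathbb N$, take $X=\bigsqcup_{n\in S}\R^n$. The components of $Z$ then have the dimensions $n+2$ with $n\in S$. So different sets $S$ give non-isomorphic crossed products.
\end{proof}

\begin{proof}[Proof of Corollary C]
The group $G$ is abelian and has no non-trivial compact subgroup. By the structure theorem for locally compact abelian groups, $G\cong\R^n\times G_0$ with $G_0$ discrete. If $n\geq1$, then $\mu$ maps a copy of $\R$ onto $\R_+^\times$, so $G\cong\R$ by injectivity. Theorem B then gives non-uniqueness, since cocycle conjugate flows have isomorphic crossed products. If $n=0$, then $G$ is countable, torsion-free and abelian, and Theorem A applies.
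\end{proof}

The flows constructed above are detected by the ideals of their crossed products. Our arguments leave the following open.

\begin{que}
Does a trace scaling flow on $\W\otimes\K$ have the Rohlin property whenever its crossed product is simple and purely infinite?
\end{que}

\end{document}
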